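# A short proof that the Poincaré series of a Hecke operator is rational with negative zeros and positive poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phùng Hồ Hải and Davydov proved that the quantum symmetric and exterior algebras of a Hecke operator have rational Poincaré series with negative zeros and positive poles. We prove this by a single induction on a Young diagram. Each step splits off one linear factor of the series and deletes a row or a column of the diagram. Rationality and the location of the zeros and poles are obtained together. The only analytic input is the convergence of a decreasing sequence of positive numbers.

## 1. Introduction

Let $V$ be a vector space of finite dimension $d$ over a field $K$, and let $0\neq q\in K$. A *Hecke operator* is a linear operator $R$ on $V\otimes V$ such that
$$
(R\otimes 1)(1\otimes R)(R\otimes 1)=(1\otimes R)(R\otimes 1)(1\otimes R),\qquad (R+1)(R-q)=0 .
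$$
Its symmetric and exterior algebras are
$$
S=T(V)/\langle \operatorname{Im}(R-q)\rangle,\qquad \Lambda=T(V)/\langle \operatorname{Im}(R+1)\rangle .
$$
Their Poincaré series are $P_S(t)=\sum_n(\dim S_n)t^n$ and $P_\Lambda(t)=\sum_n(\dim \Lambda_n)t^n$. We assume that
$$
1+q+\dots+q^{n-1}\neq0\quad\text{for all } n\ge1. \tag{$*$}
$$
In characteristic zero this means that $q=1$ or $q$ is not a root of unity. It is the condition that all the Hecke algebras be semisimple, which [H] uses from its §2 onwards. The theorem is false without it (see §5).

**Theorem** ([H, Theorem 3.5], [D]). *Each of $P_S(t)$ and $P_\Lambda(t)$ has the form*
$$
\frac{(1+b_1t)\cdots(1+b_rt)}{(1-a_1t)\cdots(1-a_mt)},\qquad m,r\ge0,\quad a_i,b_j\in\mathbb R_{>0}. \tag{1}
$$
*That is, each is a rational function whose zeros are negative and whose poles are positive.*

### Previous proofs

Phùng Hồ Hải [H] and, independently, Davydov [D] showed that the coefficients of these series form totally positive sequences. They then applied the classification of such sequences by Aissen, Schoenberg and Whitney [ASW] and Edrei [E]. Edrei's proof uses Nevanlinna theory. Later proofs of the classification, such as [O] and [Mt], avoid that theory but need substantial arguments of their own.

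The simplest proof of the Theorem that I know of is Skryabin's [S2, Theorem 3.8], which does not use the classification. As he outlines it, the proof has three stages:

1. Total positivity is obtained from a homomorphism from symmetric functions to the Grothendieck ring of comodules over the matrix bialgebra of $R$. Under $(*)$ this uses Specht modules and the Littlewood–Richardson rule for their induced products.
2. Rationality is proved by a separate algebraic argument.
3. A shortened form of the analytic argument locates the zeros and poles.

Skryabin also treats a class of operators for which $(*)$ fails. That extension is not considered here, and the comparison below concerns only the case $(*)$.

### What is new

The contribution is the proof. Multiplying a series by $1-at$ to remove a pole while preserving positivity is an idea from [ASW], as is passing to $1/F(-t)$ to handle zeros. We write this operation as a limit formula for Schur functions, formula (3) below. The new observation is that this formula preserves *vanishing* as well as positivity. If the Schur function of a diagram vanishes before the operation, then that of the diagram without its first row vanishes after it. So the process must stop.

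Stages 2 and 3 are therefore replaced by one short induction (Lemma 1), and no rationality criterion is needed.

The induction uses only ordinary Schur functions, so it does not require total positivity, skew Schur functions or the Littlewood–Richardson rule. Its hypothesis (Lemma 2) is known from [H]. We prove it directly by the classical norm-one argument for characters of symmetric groups [M, I.7]. This avoids the matrix bialgebra, the double centralizer theorem, Specht modules, deformation to $q=1$, and Koszul duality.

## 2. Standard facts

The proof uses only the following textbook facts.

**Symmetric functions** [M, Chapter I, §§2–6]. Let $\mathrm{Sym}=\mathbb Z[h_1,h_2,\dots]$, with $\deg h_n=n$, $h_0=1$, and $h_n=0$ for $n<0$. For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ put
$$
h_\lambda=h_{\lambda_1}\cdots h_{\lambda_k},\qquad s_\lambda=\det(h_{\lambda_i-i+j})_{1\le i,j\le k}.
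$$
In particular $s_\emptyset=1$ and $s_{(n)}=h_n$. Each of these two families is a $\mathbb Z$-basis of $\mathrm{Sym}$.

- **(S1)** $h_1s_\nu=\sum s_\lambda$, summed over the diagrams $\lambda$ obtained by adding one box to $\nu$.
- **(S2)** There is a ring involution $\omega$ with $\omega(s_\lambda)=s_{\lambda'}$, where $\lambda'$ is the transposed diagram. It satisfies $\sum_n\omega(h_n)t^n=\big(\sum_n h_n(-t)^n\big)^{-1}$.
- **(S3)** For the scalar product in which the $s_\lambda$ are orthonormal, $\langle h_\alpha,h_\beta\rangle$ is the number of nonnegative integer matrices with row sums $\alpha$ and column sums $\beta$.

For a partition $\alpha$ of $n$, cut $\{1,\dots,n\}$ into consecutive blocks of sizes $\alpha_1,\alpha_2,\dots$. Let $I_\alpha$ be the set of $i$ such that $i$ and $i+1$ lie in the same block. Let $\mathfrak S_\alpha\subseteq\mathfrak S_n$ be generated by the transpositions $\tau_i=(i,i+1)$ with $i\in I_\alpha$.

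The matrices in (S3) index the double cosets $\mathfrak S_\alpha\backslash\mathfrak S_n/\mathfrak S_\beta$. The coset of $w$ corresponds to the matrix $(|A_i\cap wB_j|)$, where $A_i$ and $B_j$ are the blocks of $\alpha$ and $\beta$.

**Hecke algebras** [Ma, Chapters 1 and 3]. The algebra $\mathcal H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i+1)(T_i-q)=0$. It acts on $V^{\otimes n}$, with $T_i$ acting as $R$ in positions $i,i+1$. Write $\ell$ for the length of a permutation.

- **(H1)** $\mathcal H_n$ has a basis $(T_w)_{w\in\mathfrak S_n}$ such that $T_iT_w=T_{\tau_iw}$ if $\ell(\tau_iw)>\ell(w)$, and $T_wT_i=T_{w\tau_i}$ if $\ell(w\tau_i)>\ell(w)$.
- **(H2)** Under $(*)$, $\mathcal H_n$ is a product of matrix algebras over $K$. Hence so is the subalgebra $\mathcal H_\alpha\cong\mathcal H_{\alpha_1}\otimes\mathcal H_{\alpha_2}\otimes\cdots$ generated by the $T_i$ with $i\in I_\alpha$.

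## 3. The induction

A ring homomorphism $\varphi:\mathrm{Sym}\to\mathbb R$ is the same thing as a formal series $F_\varphi(t)=\sum_n\varphi(h_n)t^n$ with constant term $1$.

**Lemma 1.** *Suppose that $\varphi(s_\lambda)\ge0$ for all $\lambda$, and that $\varphi(s_\mu)=0$ for some $\mu$. Then $F_\varphi$ has the form (1).*

*Proof.* We use induction on the number of boxes of $\mu$. The case $\mu=\emptyset$ cannot occur, because $\varphi(1)=1$.

By (S2), the pair $(\varphi\circ\omega,\mu')$ also satisfies the hypotheses, and $F_{\varphi\circ\omega}(t)=1/F_\varphi(-t)$. If one of these two series has the form (1), so does the other. If both are polynomials, then both equal $1$ and we are done. So we may assume that $F_\varphi$ is not a polynomial.

Apply $\varphi$ to (S1). All terms on the right are nonnegative, so adding one box at a time gives
$$
\varphi(s_\nu)=0\ \text{ and }\ \lambda\supseteq\nu\quad\Longrightarrow\quad\varphi(s_\lambda)=0. \tag{2}
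$$
Put $c_n=\varphi(h_n)$. Since $F_\varphi$ is not a polynomial, (2) shows that $c_n>0$ for all $n\ge0$. Also
$$
c_n^2-c_{n-1}c_{n+1}=\varphi(s_{(n,n)})\ge0 .
$$
So the ratios $c_{n+1}/c_n$ decrease weakly to a limit $a\ge0$. Define a homomorphism $\psi$ by
$$
F_\psi(t)=(1-at)F_\varphi(t),\qquad\text{that is,}\qquad \psi(h_n)=c_n-ac_{n-1}\quad(n\in\mathbb Z).
$$
We claim that for every partition $\lambda=(\lambda_1,\dots,\lambda_k)$,
$$
\psi(s_\lambda)=\lim_{N\to\infty}\frac{\varphi(s_{(N,\lambda_1,\dots,\lambda_k)})}{c_N}. \tag{3}
$$
The numerator is a determinant with top row $(c_N,\dots,c_{N+k})$, and its other rows do not depend on $N$. Since $c_{N+j}/c_N\to a^j$, the limit equals
$$
\det\begin{pmatrix}
1&a&\cdots&a^k\\
c_{\lambda_1-1}&c_{\lambda_1}&\cdots&c_{\lambda_1+k-1}\\
\vdots&\vdots&&\vdots\\
c_{\lambda_k-k}&c_{\lambda_k-k+1}&\cdots&c_{\lambda_k}
\end{pmatrix}.
$$
Working from right to left, subtract from each column $a$ times the column to its left. The top row becomes $(1,0,\dots,0)$, and the lower right $k\times k$ block becomes $\big(\psi(h_{\lambda_i-i+j})\big)$. This proves (3).

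By (3), $\psi(s_\lambda)\ge0$ for all $\lambda$. For $N\ge\mu_1$ the diagram $(N,\mu_2,\mu_3,\dots)$ contains $\mu$, so (2) and (3) give
$$
\psi(s_{(\mu_2,\mu_3,\dots)})=0 .
$$
This diagram has fewer boxes than $\mu$. By induction $F_\psi$ has the form (1), and hence so does $F_\varphi=F_\psi/(1-at)$. ∎

## 4. Application to Hecke operators

Define a ring homomorphism $\varphi:\mathrm{Sym}\to\mathbb Z$ by $\varphi(h_n)=\dim S_n$, so that $F_\varphi=P_S$.

**Lemma 2.** *We have $\varphi(s_\lambda)\ge0$ for all $\lambda$, and $\varphi(s_\mu)=0$ for some $\mu$.*

*Proof.* Fix $n\ge1$ and write $\mathcal H=\mathcal H_n$. Let $G$ be the Grothendieck group of finite-dimensional left $\mathcal H$-modules. By (H2), $(M,W)=\dim\operatorname{Hom}_{\mathcal H}(M,W)$ defines a bilinear form on $G$. The simple modules $L$ form an orthogonal basis of $G$, and each $(L,L)$ is a positive integer.

For a partition $\alpha$ of $n$, put
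$$
M^\alpha=\mathcal H\Big/\sum_{i\in I_\alpha}\mathcal H(T_i-q).
$$
A homomorphism $M^\alpha\to W$ is the same thing as a vector $v\in W$ with $T_iv=qv$ for all $i\in I_\alpha$. Hence
$$
(M^\alpha,W)=\dim\Big(W\Big/\sum_{i\in I_\alpha}(T_i-q)W\Big), \tag{4}
$$
because both sides equal the multiplicity of the one-dimensional module $T_i\mapsto q$ in the semisimple $\mathcal H_\alpha$-module $W$. We apply (4) twice.

For $W=V^{\otimes n}$, the quotient in (4) is $S_{\alpha_1}\otimes S_{\alpha_2}\otimes\cdots$ by the definition of $S$. Thus
$$
(M^\alpha,V^{\otimes n})=\varphi(h_\alpha). \tag{5}
$$

For $W=M^\beta$, it is the quotient of $\mathcal H$ by the sum of the subspaces $(T_i-q)\mathcal H$ for $i\in I_\alpha$ and $\mathcal H(T_j-q)$ for $j\in I_\beta$. Use the basis $u_w=q^{-\ell(w)}T_w$. If $\ell(\tau_iw)>\ell(w)$, then (H1) and the quadratic relation give
$$
(T_i-q)u_w=q(u_{\tau_iw}-u_w),\qquad (T_i-q)u_{\tau_iw}=u_w-u_{\tau_iw}.
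$$
So $(T_i-q)\mathcal H$ is spanned by the differences $u_{\tau_iw}-u_w$. Likewise $\mathcal H(T_j-q)$ is spanned by the differences $u_{w\tau_j}-u_w$. The quotient therefore has one basis vector for each double coset in $\mathfrak S_\alpha\backslash\mathfrak S_n/\mathfrak S_\beta$. (This count goes back to Dipper and James [DJ].) By (S3),
$$
(M^\alpha,M^\beta)=\langle h_\alpha,h_\beta\rangle. \tag{6}
$$

Let $\Phi$ be the additive map from the degree $n$ part of $\mathrm{Sym}$ to $G$ given by $\Phi(h_\alpha)=M^\alpha$. By (6) it preserves scalar products. Hence $(\Phi(s_\lambda),\Phi(s_\lambda))=1$, which forces $\Phi(s_\lambda)=\pm L$ for a simple module $L$.

To find the sign, iterate (S1) to get $h_1^n=\sum_{\lambda\vdash n}f_\lambda s_\lambda$ with every $f_\lambda\ge1$. Since $\Phi(h_1^n)=\mathcal H$, we have $(\Phi(s_\lambda),\mathcal H)=f_\lambda>0$, so the sign is $+$. By (5) and linearity,
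$$
\varphi(s_\lambda)=(L,V^{\otimes n})\ge0 .
$$

Finally, suppose that none of the integers $\varphi(s_\lambda)$ is zero. By (S3), $\sum_{\lambda\vdash n}f_\lambda^2=\langle h_1^n,h_1^n\rangle=n!$. So for every $n$,
$$
d^{\,n}=\varphi(h_1^n)=\sum_{\lambda\vdash n}f_\lambda\,\varphi(s_\lambda)\ \ge\ \sum_{\lambda\vdash n}f_\lambda\ \ge\ \sqrt{n!}.
$$
This is false for large $n$. ∎

**Proof of the Theorem.** Lemmas 1 and 2 show that $P_S$ has the form (1). The operator $R'=-qR^{-1}=q-1-R$ is a Hecke operator with the same parameter $q$, and $R'-q=-(R+1)$. So $\Lambda$ is the symmetric algebra of $R'$, and $P_\Lambda$ has the form (1) as well. ∎

## 5. The hypothesis on $q$ cannot be dropped

This section is not needed for the proof. Skryabin [S1, §3] observed that the usual theory breaks down for a two-dimensional Hecke operator at a fourth root of unity. Here is a direct check that the Theorem fails for $K=\mathbb C$ and $q=i$.

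Let $X,Z$ be anticommuting involutions of $V=\mathbb C^2$, and put
$$
J=X\otimes Z,\qquad R=-\frac{1+iJ}{1+i}.
$$
The involutions $J_1=J\otimes1$ and $J_2=1\otimes J$ anticommute, so
$$
(1+iJ_1)(1+iJ_2)(1+iJ_1)=2i(J_1+J_2).
$$
The right side is symmetric in $J_1$ and $J_2$, which gives the braid relation for $R$. On the two-dimensional eigenspaces $J=1$ and $J=-1$, the operator $R$ acts as $-1$ and $i$ respectively. So $R$ is a Hecke operator with $q=i$, and $\dim\Lambda_2=2$.

A linear form $f$ on $V^{\otimes3}$ that kills the relations of $\Lambda$ satisfies $fJ_1=fJ_2=f$. Then $f=fJ_1J_2=-fJ_2J_1=-f$, so $\Lambda_3=0$. Therefore $P_\Lambda(t)=1+2t+2t^2$, whose zeros are not real.
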